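\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\underline{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
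\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spt}{Sp}

\title{A Hilbert Basis Theorem for Equivariant Ring Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $R$ a commutative ring $G$-spectrum whose graded homotopy is levelwise Noetherian and relatively finite-dimensional. We prove that twisted polynomial rings over $R$, on finitely many variables in arbitrary representation degrees, inherit both properties. The main step is to show that these finiteness conditions force a multiple of every representation to carry orientation classes. We deduce the finite generation of geometric fixed points, a completion theorem, and a Quillen stratification, all without assuming Thom isomorphisms.
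\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Commutative algebra over a finite group $G$ needs a finiteness condition that survives the adjunction of variables. For Tambara functors, Sun \cite{Sun} works with the condition that every level be Noetherian and every restriction map be finite; the second requirement is called \emph{relative finite-dimensionality}. Extending the case $G=C_p$ of \cite{CMQSV}, Sun shows that this condition passes from $T$ to the polynomial Tambara functors $T[X]$ when $G$ is a Dedekind group, and expects the hypothesis on $G$ to be unnecessary.

Green and Tambara functors arise as the degree zero homotopy of equivariant ring spectra, and the same condition, imposed on the whole graded homotopy, is Greenlees' notion of a Noetherian equivariant cohomology theory \cite{Greenlees}. For spectra, the Hilbert basis problem has a new feature: a variable has a degree, which is a representation $V$. The polynomial ring on such a variable is $R[V]=\bigoplus_{n\ge0}R\otimes S^{nV}$, and
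\[
\pi^G_*R[V]=\bigoplus_{n\ge 0}\pi^G_{*-nV}R .
\]
These rings, and their versions with variables permuted by $G$, are the twisted polynomial rings of Hill--Hopkins--Ravenel \cite[\S2.4]{HHR}. A Hilbert basis theorem for them must control an infinite region of the $RO(G)$-graded homotopy of $R$ from a hypothesis on integer degrees alone.

If $R$ has a Thom isomorphism for $V$, the ring displayed above is just a polynomial ring. Otherwise the problem is nontrivial even for Eilenberg--Mac Lane spectra. For constant coefficients in a field it concerns the twisted cohomology rings of permutation modules, which are Noetherian for elementary abelian groups \cite{BG,HS}. Miller \cite{Miller} proved Noetherianity for Dedekind $p$-groups and $D_8$ and conjectured it for all $p$-groups; see \cite{GoM} for a more recent integral version of the theory. For general ring spectra, the finiteness and completion theorems of \cite{Greenlees,PW} assume complex orientability.

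\subsection{Main Results}

We prove the Hilbert basis theorem for all finite groups and all Noetherian theories represented by commutative ring spectra. By a \emph{$G$-ring} we mean an $E_\infty$-algebra in genuine $G$-spectra. No norms are required.

\begin{introdefn}[Definition \ref{def:noeth}]
A $G$-ring $R$ is \emph{Noetherian} if $\pi^G_*R$ is a Noetherian graded ring and each $\pi^H_*R$ is a finite module over it. An $R$-module $M$ is \emph{levelwise finite} if each $\pi_*^HM$ is a finite $\pi^G_*R$-module.
\end{introdefn}

Examples include $KU_G$, $KO_G$, Real $K$-theory, the Borel theories studied in \cite{PW}, the connective covers of all of these, and $HT$ for any levelwise Noetherian, relatively finite-dimensional Green functor $T$.

A finite set of variables with their degrees is a real $G$-vector bundle $\xi$ over a finite $G$-set. The polynomial ring $R[\xi]$ and its modules $M[\xi]$ are recalled in \S\ref{sec:poly}.

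\begin{introthm}[Hilbert Basis Theorem, Theorem \ref{thm:hilbert}]
Let $G$ be a finite group and $R$ a Noetherian $G$-ring. For every $\xi$, the ring $\pi^G_*R[\xi]$ is Noetherian and finitely generated over $\pi_*^GR$. For every $H\le G$ and every levelwise finite $R$-module $M$, the module $\pi^H_*M[\xi]$ is finite over $\pi_*^GR[\xi]$.
\end{introthm}

Thus the homotopy of $R[\xi]$ is again levelwise Noetherian and relatively finite-dimensional. The hypothesis is also necessary (Proposition \ref{prop:converse}).

With one variable for each irreducible representation, Theorem A says that the \emph{positive cone} $\bigoplus_V\pi^G_{*-V}R$ of the $RO(G)$-graded homotopy is finitely generated over $\pi_*^GR$. For constant coefficients this is the Noetherianity conjectured in \cite{Miller}. With variables of degree zero one obtains Sun's weak Hilbert basis theorem for every finite group (Corollary \ref{cor:tambara}).

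Those two cases are comparatively easy, because ordinary homology comes with fundamental classes. The heart of the paper is the construction of a substitute for them over an arbitrary Noetherian $G$-ring. We write $|V|$ for the real dimension of $V$.

\begin{introthm}[Theorem \ref{thm:orient}]
Let $R$ be a Noetherian $G$-ring, $V$ a complex representation, and $K\le G$. For some $n\ge1$ there is a class in $\pi^G_{n|V^K|}(R\otimes S^{nV})$ whose restriction to $K$ is the class of the inclusion $S^{nV^K}\subseteq S^{nV}$.
\end{introthm}

For $K=e$, this produces a genuine orientation class $u_{nV}\in\pi^G_{n|V|-nV}R$. Degreewise finiteness would not be enough: over $MU_{\mathbb R}$ no power of $u_{2\sigma}$ survives the slice spectral sequence \cite[\S9]{HHR}.

The other two kinds of fixed points are obtained from the positive cone by localization and completion, so they inherit its finiteness.

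\begin{introthm}[Theorems \ref{thm:geometric} and \ref{thm:completion}]
Let $R$ be a Noetherian $G$-ring.
\begin{enumerate}
\item For each $H\le G$, the homotopy $\pi_*\Phi^HR$ of the geometric fixed points is a finitely generated $\pi^G_*R$-algebra.
\item Let $u$ be an orientation class of a faithful complex representation, and $J$ the augmentation ideal of $\pi^G_*R[u^{-1}]$. Then $\pi_*R^{hG}\cong(\pi_*^GR[u^{-1}])^\wedge_J$. The Borel completion of $R$ is a Noetherian $G$-ring.
\end{enumerate}
\end{introthm}

Part (2) contains both the Atiyah--Segal completion theorem for finite groups and the Evens--Venkov theorem \cite{Evens,Venkov}. There is also an analogue of Quillen's stratification \cite{Quillen}. Let $\rho$ be the complex regular representation and $W_H=N_G(H)/H$.

\begin{introthm}[Theorem \ref{thm:strat}]
For every Noetherian $G$-ring $R$, geometric fixed points induce a bijection
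\[
\coprod_{(H)}\Spec^h(\pi_*\Phi^HR)/W_H\longrightarrow \Proj \pi^G_*R[\rho].
\]
\end{introthm}

It follows that $\Proj\pi_*^GR[\rho]$ is the Balmer spectrum of perfect $R$-modules, topology included, provided the nonequivariant rings $\Phi^HR$ have the expected Balmer spectra (Corollary \ref{cor:balmer}). This should be compared with the decomposition of equivariant Balmer spectra into strata in \cite{BCHNP}, and with the results of \cite{BG,Miller,GoM} for constant coefficients.

Theorem B is proved in three steps. We first construct orientations in Borel cohomology, starting from the norm of a periodicity class, a device familiar from \cite{HHR}. We then lift them to genuine fixed points. This step is modelled on the Zariski--Fujita theorem \cite{Fujita}, by which a line bundle that is ample on its base locus has a globally generated power. Finally, a transfer produces the classes for $K\ne e$, which are spectral counterparts of Miller's forerunners \cite{Miller}.

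Given these classes, Theorem A for fixed variables follows by induction on subgroups. Permuted variables are handled by decomposing monomials into level sets, as in G\"obel's work on permutation invariants \cite{Gobel} and in \cite{CMQSV,Sun}.

Our arguments use the finiteness of $G$ throughout, so we leave the following open.

\begin{question}
Does Theorem A hold for compact Lie groups, at least for variables fixed by the group?
\end{question}

\section{Review of Equivariant Ring Spectra}

\subsection{Conventions}

Throughout, $G$ is a finite group and $\Spt^G$ is the $\infty$-category of genuine $G$-spectra; see \cite{MNN,HHR}. We use the Wirthm\"uller isomorphism, the double coset formula and Frobenius reciprocity freely. The geometric fixed point functors $\Phi^H\colon\Spt^G\to\Spt$ are symmetric monoidal, preserve colimits, and are jointly conservative.

Ideals, modules and completions are taken in the graded sense, and a finite module is a finitely generated one. A Noetherian graded-commutative ring is finitely generated over its degree zero part, as is its part in nonnegative degrees. This follows from \cite[Theorem 1.5.5]{BH}, applied to the even subring.

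\begin{defn}\label{def:noeth}
A \emph{$G$-ring} is a commutative algebra $R$ in $\Spt^G$. An $R$-module $M$ is \emph{levelwise finite} if $\pi_*^HM$ is a finite $\pi_*^GR$-module for all $H\le G$. We call $R$ \emph{Noetherian} if $\pi_*^GR$ is Noetherian and $R$ is levelwise finite over itself.
\end{defn}

Suppose $R$ is Noetherian. Its restriction to a subgroup is Noetherian, and so is the $G/J$-ring $R^J$ for a normal subgroup $J$. Levelwise finite modules form a thick subcategory. It is closed under tensoring with finite $G$-spectra, since $\pi_*^H(M\otimes G/K_+)$ is a finite sum of levels of $M$.

We record one convention about spheres. The equivariant unitary automorphisms of a complex representation form a product of unitary groups, which is connected. Hence all isomorphisms between two complex representations induce the same homotopy class of maps of spheres. We identify the spheres of isomorphic complex representations in this way without comment.

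\subsection{Twisted Polynomial Rings}\label{sec:poly}

Let $\xi=(V_x)_{x\in X}$ be a real $G$-vector bundle over a finite $G$-set $X$. For an exponent $\alpha\in\N^X$ with stabilizer $G_\alpha$, put
\[
V_\alpha=\bigoplus_{x\in X}V_x^{\oplus\alpha(x)} ,
\]
a representation of $G_\alpha$. Concatenation of summands makes $\bigvee_\alpha S^{V_\alpha}$ a monoid in pointed $G$-spaces.

\begin{defn}[{\cite[\S2.4]{HHR}}]
Let $\Sph[\xi]=\Sigma^\infty\bigvee_\alpha S^{V_\alpha}$, and put $M[\xi]=M\otimes\Sph[\xi]$ for any $R$-module $M$. When $X$ is a point and $\xi=V$, we write $M[V]$.
\end{defn}

The transfers $\Tr_{G_\alpha}^G$ give an isomorphism
\begin{equation}\label{eq:sum}
\bigoplus_{[\alpha]\in\N^X/G}\pi_*^{G_\alpha}(M\otimes S^{V_\alpha})\cong\pi_*^GM[\xi].
\end{equation}
If $\xi$ is complex, then $\Sph[\xi]$ is homotopy commutative. Indeed, on the orbit of the summand indexed by $(\alpha,\beta)$, the product and its opposite are induced by two $(G_\alpha\cap G_\beta)$-isomorphisms $V_\alpha\oplus V_\beta\cong V_{\alpha+\beta}$. For real $\xi$ the ring $\pi_*^GR[\xi]$ need not be graded-commutative, and our statements about it refer to left ideals and left modules.

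\section{Orientations}

For a complex representation $V$ and $K\le G$, let
\[
a^K_V\in\pi^K_{|V^K|}(R\otimes S^V)
\]
be the class of the inclusion $S^{|V^K|}\cong S^{V^K}\subseteq S^V$.

\begin{defn}
A \emph{$K$-orientation} of $V$ is a class $u\in\pi^G_{|V^K|}(R\otimes S^V)$ with $\Res^G_Ku=a^K_V$. An $e$-orientation is also called an \emph{orientation class}.
\end{defn}

If $u$ is a $K$-orientation of $V$, then $u^n$ is a $K$-orientation of $nV$, and $\Phi^K(u)=1$ under the identification $S^{V^K}\cong S^{|V^K|}$. The restriction of $u$ to any subgroup containing $K$ is again a $K$-orientation.

An inclusion $S^U\subseteq S^V$ of $L$-representation spheres is $L$-nullhomotopic whenever $V^L\not\subseteq U$. In particular, if $V$ is faithful and $K\neq e$, every $K$-orientation $u$ of $V$ satisfies $\Res^G_eu=0$.

\subsection{The Borel Case}

Let $A$ be a nonequivariant $E_\infty$-ring, and write $A_*=\pi_*A$. We call $V$ \emph{Borel orientable} over $A$ if $A\otimes S^{V}\simeq A\otimes S^{|V|}$ in $\Fun(BG,\Mod_A)$. After scaling by a unit of $A_0$, such an equivalence is the identity on underlying modules.

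\begin{prop}\label{prop:borel}
If $A_*$ is Noetherian, every complex representation of $G$ has a positive multiple that is Borel orientable over $A$.
\end{prop}

\begin{proof}
We must show that the homomorphism
\[
\theta_G\colon RU(G)\otimes\Q\to\Pic(\Fun(BG,\Mod_A))\otimes\Q,\qquad V\mapsto[A\otimes S^{V-|V|}],
\]
is zero.

\emph{Step 1: reduction to cyclic groups.}
Tensor induction over $A$ is a symmetric monoidal functor $\Nm_H^G\colon\Fun(BH,\Mod_A)\to\Fun(BG,\Mod_A)$ carrying $A\otimes S^V$ to $A\otimes S^{\Ind_H^GV}$. Hence $\theta_G\Ind_H^G=\Nm_H^G\theta_H$ on virtual representations of dimension zero. By Artin's theorem, $1$ is a rational combination of the classes $\Ind_C^G1$ with $C$ cyclic. Multiplying this relation by $V-\dim_\CC V$ reduces us to cyclic groups. By additivity and inflation, it suffices to treat a faithful character $\lambda$ of a cyclic group $G$ of order $m\ge2$.

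\emph{Step 2: periodic rings.}
Suppose $A_*$ has a unit of degree $2k>0$. Applying $\Nm_H^G$ to the equivalence $A\otimes S^{2k}\simeq A$ gives $A\otimes S^{k\CC[G/H]}\simeq A$. Thus $\theta_G$ kills permutation representations. By Artin's theorem it kills every representation with rational character, in particular $\sum_j\lambda^j$, where $j$ runs over the integers in $[1,m)$ prime to $m$.

The map $z\mapsto z^j$ is a $G$-map $S^\lambda\to S^{\lambda^j}$ of degree $j$. Some smash power of it has degree congruent to $1$ modulo $m$. The transfer of a nonequivariant map of degree $1$ has degree $m$, so we can correct this power to a stable $G$-map of degree $1$. Therefore $\theta_G(\lambda^j)=\theta_G(\lambda)$ for all $j$, and $\theta_G(\lambda)=0$.

\emph{Step 3: collapse of a spectral sequence.}
In general, we may replace $A$ by its connective cover. Choose $x_1,\dots,x_k$ of positive even degree such that $A_*$ is finite over $A_0[x_1,\dots,x_k]$. Consider the multiplicative Atiyah--Hirzebruch spectral sequence
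\[
E_2^{s,t}=H^s(BG;A_t)\Rightarrow A^{s-t}(BG),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.
\]
Its $E_2$-page is finite over $A_*[c]$, where $c=c_1(\lambda)\in E_2^{2,0}$. Since $mc=0$, the Leibniz rule shows that for each $r$ some power $c^q$ survives to $E_r$. The page $E_r$ is then finite over $A_*[c^q]$.

Give $BG=S(\infty\lambda)/G$ its usual structure with one cell in each dimension. The Thom space of $n\lambda$ is $BG/BG^{(2n-1)}$, and the cochain dual to its bottom cell represents $c^n$. So $c^n$ is a permanent cycle whenever $n\lambda$ is Borel orientable.

By Step 2, this happens for some $n$ over each ring $A[x_i^{-1}]$. In the spectral sequence for that ring, the boundaries form an ascending chain of submodules of a finite $A_*[x_i^{-1}][c^n]$-module, so only finitely many $d_r$ are nonzero. That spectral sequence is the localization of ours at $x_i$. Let $T_r\subseteq E_r$ consist of the elements killed by a power of every $x_i$. We have shown that for some $r_0$,
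\[
\operatorname{im}d_r\subseteq T_r\qquad\text{for all } r\ge r_0.
\]

The module $T_{r_0}$ is finite over some $A_*[c^q]$ and is killed by powers of the $x_i$. Hence it vanishes for $t$ greater than some $t_0$. For $r\geq r_0$, a cycle representing an element of $T_{r+1}$ lies in $T_r$, because the boundaries do. Thus every $T_r$ with $r\ge r_0$ vanishes for $t>t_0$. But the image of $d_r$ lies in degrees $t\ge r-1$. It follows that $d_r=0$ for all large $r$.

\emph{Step 4: the Thom class.}
Some $c^n$ is now a permanent cycle, and the spectral sequence converges strongly, since it converges conditionally and collapses at a finite page \cite[Theorem 7.1]{Boardman}. So there is a class in $\widetilde A^{2n}(BG/BG^{(2n-1)})$ whose value on the bottom cell lies in $1+mA_0$. The coboundary of the $(2n-1)$-cell is a class with value $\pm m$. Subtracting an $A_0$-multiple of it gives a Thom class for $n\lambda$.
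\end{proof}

\subsection{Lifting to Genuine Fixed Points}

We work with $\N$-graded objects and call this grading the \emph{weight}. Let $A$ be an $E_\infty$-ring with $A_*$ Noetherian. Let $A[t_i]$ be the free graded $E_1$-$A$-algebra on a generator of weight one and even degree, and put
\[
P=A[t_1]\otimes_A\cdots\otimes_AA[t_m].
\]
Then $P_*=A_*[t_1,\dots,t_m]$ is Noetherian. The point of the next lemma is that it makes no finiteness assumption on the homotopy groups of $Y$.

\begin{lem}\label{lem:image}
Let $f\colon Y\to Z$ be a map of graded left $P$-modules. Suppose that $A\otimes_PY$ vanishes in weights greater than $w$, and that each $\pi_*Z_n$ is a finite $A_*$-module. Then the image of $\pi_*f$ is a finite $P_*$-module.
\end{lem}

\begin{proof}
For any graded $P$-module $E$ we construct maps $E^{(j)}\to E$ that are equivalences in weights at most $j$. Start with $E^{(-1)}=0$. Let $D_j$ be the weight $j$ part of the fiber of $E^{(j-1)}\to E$, placed in weight $j$, and let $E^{(j)}$ be the cofiber of $P\otimes_AD_j\to E^{(j-1)}$. The induced map $E^{(j)}\to E$ has the required property because $P$ is $A$ in weight zero.

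Take $E=Z$. By induction, $\pi_*D_j$ is finite over $A_*$ and $\pi_*Z^{(j)}$ is finite over $P_*$. Here we use $\pi_*(P\otimes_AD_j)=P_*\otimes_{A_*}\pi_*D_j$.

Now take $E=Y$, and let $C$ be the cofiber of $Y^{(w)}\to Y$. Then $C$ vanishes in weights at most $w$, while $A\otimes_PC$ vanishes in weights greater than $w$. The two agree in the lowest weight in which $C$ is nonzero, so $C=0$.

Thus $Y$ is a finite extension of modules $P\otimes_AD_j$ with $j\le w$, and every map from $Y$ to a module vanishing in weights at most $w$ is null. The cofiber of $Z^{(w)}\to Z$ is such a module, so $f$ factors through $Z^{(w)}$. The image of $\pi_*f$ is therefore contained in a finite $P_*$-module.
\end{proof}

\begin{prop}\label{prop:lift}
Let $R$ be a Noetherian $G$-ring and $V$ a faithful complex representation. Suppose that $V$ is Borel orientable over $A=R^G$ and has a $K$-orientation for every $K\ne e$. Then $nV$ has an $e$-orientation for all large $n$.
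\end{prop}

\begin{proof}
List the nontrivial subgroups as $K_1,\dots,K_m$, and let $u_i$ be a $K_i$-orientation of $V$. Form $P$ as above, with $t_i$ in the degree of $u_i$. The category of $R$-modules is $A$-linear, and the functor $(-)^G$ to $A$-modules is $A$-linear and preserves colimits.

\emph{Step 1: an action of $P$.}
The graded $R$-module $\cB=(R\otimes S^{nV})_{n\ge0}$ is an $E_2$-algebra, by the following construction from \cite{Lurie}. The symmetric monoidal functor $E\mapsto S^{V\otimes E}$ on Hermitian vector spaces takes invertible values, so it extends to an infinite loop map from $\Z\times BU$ to the Picard space of $\Spt^G$. Precompose with the double loop map
\[
\Z\simeq\Omega^2BU(1)\to\Omega^2BU\simeq\Z\times BU,
\]
restrict to $\N$, and tensor with $R$.

Each $u_i$ defines an $E_1$-map $A[t_i]\otimes_AR\to\cB$. As $\cB$ is $E_2$, its multiplication is an $E_1$-map, and we obtain an $E_1$-map $P\otimes_AR\to\cB$. Consequently
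\[
\Gamma(M)=(\cB\otimes_RM)^G,\qquad \pi_*\Gamma(M)_n=\pi_*^G(M\otimes S^{nV}),
\]
is an exact functor from $R$-modules to graded left $P$-modules, with $t_i$ acting by $u_i$.

\emph{Step 2: if $M$ is levelwise finite, the kernel of
\[
\pi_*\Gamma(M)\to\pi_*\Gamma(F(EG_+,M))
\]
is a finite $P_*$-module.}
Put $Q=A\otimes_P\cB$. As a right $P$-module, $A$ is the tensor product of the cofibers of the maps $t_i$ on $A[t_i]$. So for $n\ge m$, the module $Q_n$ is the total cofiber of an $m$-cube whose vertices are suspensions of $R\otimes S^{jV}$ with $n-m\le j\le n$, and whose edges in the $i$th direction are multiplication by $u_i$. The functor $\Phi^{K_i}$ turns these edges into equivalences. Hence $\Phi^KQ_n=0$ for all $K\ne e$.

Let $M'$ be the fiber of $M\to F(EG_+,M)$. Since $\Phi^eM'=0$, all geometric fixed points of $Q_n\otimes_RM'$ vanish. Thus
\[
(A\otimes_P\Gamma(M'))_n\simeq(Q_n\otimes_RM')^G=0\qquad(n\ge m).
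\]
Lemma \ref{lem:image}, applied to $\Gamma(M')\to\Gamma(M)$, proves the claim.

\emph{Step 3: the obstructions vanish.}
Let $M$ be the cofiber of $R\to F(G_+,R)$, which is levelwise finite. There is an exact sequence of $P_*$-modules
\[
\bigoplus_n\pi_*^G(R\otimes S^{nV})\xrightarrow{\Res^G_e}\bigoplus_n\pi_*^e(R\otimes S^{nV})\xrightarrow{\partial}\pi_*\Gamma(M).
\]
The obstruction to an $e$-orientation of $nV$ is the weight $n$ class $o_n=\partial(a^e_{nV})$.

Borel orientability over $A$ shows that $a^e_{nV}$ lifts to $\pi_*(R\otimes S^{nV})^{hG}$. Comparing the sequence with its Borel completion, we see that every $o_n$ lies in the kernel from Step 2. So the $P_*$-submodule generated by all the $o_n$ is finite.

Since $\Res^G_eu_i=0$, each $t_i$ kills the middle term of the sequence, and hence kills this submodule. A finite $P_*$-module killed by all the $t_i$ lives in finitely many weights. Therefore $o_n=0$ for large $n$.
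\end{proof}

\subsection{Arbitrary Subgroups}

\begin{thm}\label{thm:orient}
Let $R$ be a Noetherian $G$-ring, $V$ a complex representation, and $K\le G$. Then $nV$ has a $K$-orientation for some $n\ge1$.
\end{thm}

\begin{proof}
We induct on $|G|$, the trivial group being clear. Put $U=V^K$. Let $N$ be the setwise stabilizer of $U$ and $J$ its pointwise stabilizer, so that $K\le J\trianglelefteq N$.

Suppose first that $J\ne e$. By induction, some $nU$ has an $e$-orientation over the Noetherian $N/J$-ring $R^J$. Inflate it to $N$, map it to $R$, and compose with $S^{nU}\subseteq S^{nV}$. This gives
\[
v\in\pi^N_{n|U|}(R\otimes S^{nV})\quad\text{with}\quad\Res^N_Kv=a^K_{nV}.
\]
By the double coset formula,
\[
\Res^G_K\Tr_N^Gv=\sum_{g\in K\backslash G/N}\Tr^K_{L_g}\Res^{gNg^{-1}}_{L_g}c_g(v),\qquad L_g=K\cap gNg^{-1}.
\]
The class $c_g(v)$ factors through the inclusion $S^{n(gU)}\subseteq S^{nV}$. If $g\notin N$, then $U\not\subseteq gU$, as these are distinct subspaces of equal dimension. Since $U\subseteq V^{L_g}$, the inclusion is then $L_g$-nullhomotopic. Only the term $g=1$ remains, so $\Tr_N^Gv$ is a $K$-orientation. This covers every nontrivial $K$.

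If $J=e$, then $K=e$ and $V$ is faithful. By the first case and Proposition \ref{prop:borel}, a multiple of $V$ satisfies the hypotheses of Proposition \ref{prop:lift}.
\end{proof}

\section{Finite Generation of Polynomial Rings}

\subsection{Fixed Variables}

For complex representations $V_1,\dots,V_m$ and $b\in\N^m$, write $b\cdot V=\bigoplus_ib_iV_i$.

\begin{prop}\label{prop:fixed}
Let $R$ be a Noetherian $G$-ring and $n\ge1$. Suppose given a $K$-orientation $u_{i,K}$ of $nV_i$ for each $i$ and each $K\le G$, and let $\Lambda$ be the polynomial ring over $\pi_*^GR$ on these classes. Then for every levelwise finite $M$ and every $H\le G$,
\[
\cM^H=\bigoplus_{b\in\N^m}\pi_*^H(M\otimes S^{b\cdot V})
\]
is a finite $\Lambda$-module.
\end{prop}

\begin{proof}
We induct on $m$, and for fixed $m$ on $|H|$. The case $m=0$ is the hypothesis on $M$. For a finite $H$-spectrum $Y$, put
\[
\cM^H(Y)=\bigoplus_b\pi^H_*(M\otimes S^{b\cdot V}\otimes Y).
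\]
This is a homology theory with values in $\Lambda$-modules, and $\cM^H(H/L_+)\cong\cM^L$. The $H$-complex $C=S^{nV_m}/S^{nV_m^H}$ is built from finitely many cells $H/L$ with $L\ne H$. As $\Lambda$ is Noetherian, $\cM^H(C)$ is finite by induction on $|H|$.

Identify $\cM^H(S^{nV_m})$ with the submodule $\cM'\subseteq\cM^H$ on which $b_m\ge n$. The class $u=u_{m,H}$ acts on $\cM^H$ through $a^H_{nV_m}$, so we have an exact sequence
\[
\cM^H\xrightarrow{u}\cM'\to\cM^H(C).
\]
Hence $\cM'/u\cM^H$ is finite. The quotient $\cM^H/\cM'$ is finite by induction on $m$, applied to the modules $M\otimes S^{jV_m}$ for $0\le j<n$. So $\cM^H/u\cM^H$ is finite. Homogeneous lifts of its generators generate $\cM^H$, by induction on $b_m$.
\end{proof}

\subsection{Extension to Permuted Variables}

\begin{thm}[Hilbert Basis Theorem]\label{thm:hilbert}
Let $R$ be a Noetherian $G$-ring and $\xi$ a real $G$-vector bundle over a finite $G$-set $X$. There is a finitely generated, graded-commutative $\pi_*^GR$-subalgebra $\Lambda\subseteq\pi_*^GR[\xi]$ such that $\pi_*^HM[\xi]$ is a finite $\Lambda$-module for every $H\le G$ and every levelwise finite $M$.

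In particular, each $\pi_*^HR[\xi]$ is a Noetherian ring, finitely generated as a $\pi_*^GR$-algebra and finite as a $\pi_*^GR[\xi]$-module.
\end{thm}

\begin{proof}
The even exponents span a copy of $\Sph[\xi\oplus\xi]$ in $\Sph[\xi]$. As a left module over it,
\[
\Sph[\xi]\cong\Sph[\xi\oplus\xi]\otimes\bigvee_{\alpha\in\{0,1\}^X}S^{V_\alpha}.
\]
The last factor is a finite $G$-complex, which we can absorb into $M$. Since $\xi\oplus\xi=\xi\otimes\CC$, we may assume that $\xi$ is complex. Replacing $M$ by $F(G/H_+,M)$, we may also assume that $H=G$.

For a nonempty subset $S\subseteq X$, let $1_S$ be its indicator function, $G_S$ its stabilizer, and $V_S=V_{1_S}$. By Theorem \ref{thm:orient}, there is one $n$ for which we can choose $K$-orientations
\[
u_{S,K}\in\pi_*^{G_S}(R\otimes S^{nV_S})
\]
for all $S$ and all $K\le G_S$. Let $\Lambda$ be generated over $\pi_*^GR$ by the finitely many classes $z_{S,K}=\Tr^G_{G_S}u_{S,K}\in\pi_*^GR[\xi]$.

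The \emph{type} of an exponent $\alpha$ is the chain $\tau=(S_1\supsetneq\dots\supsetneq S_m)$ of its distinct nonempty level sets $\{x:\alpha(x)\ge j\}$, $j\ge1$. The exponents of type $\tau$ are the sums $\sum_ib_i1_{S_i}$ with all $b_i\ge1$. They all have stabilizer $G_\tau=\bigcap_iG_{S_i}$. Apply Proposition \ref{prop:fixed} to the group $G_\tau$ and the module $M\otimes S^{V_{S_1}\oplus\dots\oplus V_{S_m}}$. Since $\pi_*^{G_\tau}R$ is finite over $\pi_*^GR$, we find that
\[
\cM_\tau=\bigoplus_{\alpha\text{ of type }\tau}\pi_*^{G_\tau}(M\otimes S^{V_\alpha})
\]
is finite over the ring generated by $\pi_*^GR$ and the restrictions of the $u_{S,K}$ with $S\in\tau$ and $K\le G_\tau$. Choose finitely many homogeneous generators for each of the finitely many types. Let $\cM'\subseteq\pi_*^GM[\xi]$ be the $\Lambda$-submodule generated by their transfers.

We show that $\cM'$ contains the summand of \eqref{eq:sum} indexed by $\beta$, by induction on $\|\beta\|^2=\sum_x\beta(x)^2$. Let $\tau$ be the type of $\beta$. Modulo $\pi_*^GR$-multiples of the transferred generators, this summand is spanned by elements
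\[
\Tr_{G_\tau}^G\big(\Res^{G_S}_{G_\tau}(u_{S,K})\,y\big),\qquad y\in\pi_*^{G_\tau}(M\otimes S^{V_\alpha}),
\]
where $S\in\tau$ and $\alpha=\beta-n1_S$ also has type $\tau$. By induction, $\Tr^G_{G_\tau}y\in\cM'$. Frobenius reciprocity and the double coset formula give
\[
z_{S,K}\cdot\Tr^G_{G_\tau}y=\Tr_{G_\tau}^G\big(\Res^{G_S}_{G_\tau}(u_{S,K})\,y\big)+\varepsilon,
\]
where $\varepsilon$ lies in the summands indexed by $\alpha+n1_{gS}$ with $gS\ne S$.

Because $S$ is a level set of $\alpha$, we have $\sum_{x\in gS}\alpha(x)<\sum_{x\in S}\alpha(x)$ whenever $gS\ne S$. Therefore
\[
\|\alpha+n1_{gS}\|^2=\|\alpha\|^2+2n\sum_{x\in gS}\alpha(x)+n^2|S|<\|\beta\|^2 .
\]
So $\varepsilon\in\cM'$ by induction, and the proof is complete.
\end{proof}

\begin{prop}\label{prop:converse}
Let $R$ be a $G$-ring such that $\pi_*^GR[\xi]$ is Noetherian for every $\xi$. Then $R$ is Noetherian.
\end{prop}

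\begin{proof}
Take the zero bundle over $G/H$ and grade $\pi_*^GR[\xi]$ by $\sum_x\alpha(x)$. The pieces of degrees zero and one are $\pi_*^GR$ and $\pi_*^HR$. In a Noetherian $\N$-graded ring, the first is Noetherian and the second is finite over it.
\end{proof}

\subsection{Free Tambara Functors}

We now explain how the theorem specializes to the setting of \cite{Sun}. For a finite $G$-set $X$, the free Tambara functor $\A[X]$ assigns to a finite $G$-set $Z$ the Grothendieck ring of bispans $X\leftarrow E\to B\to Z$.

\begin{cor}\label{cor:tambara}
Let $G$ be any finite group and $T$ a levelwise Noetherian, relatively finite-dimensional Green functor. Then $T\boxtimes\A[X]$ is levelwise finitely generated over $T$ and relatively finite-dimensional.
\end{cor}

\begin{proof}
Let $\xi$ be the zero bundle over $Y=X\times\coprod_{L\le G}G/L$. The Green functor $\underline\pi_0\Sph[\xi]$ assigns to $Z$ the Grothendieck ring of finite $G$-sets $B$ with equivariant maps $B\to Z$ and $B\to\N^Y$, $b\mapsto\alpha_b$. Send such a $B$ to the bispan with
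\[
E=\{(b,y,i)\in B\times Y\times\N: 1\le i\le\alpha_b(y)\}.
\]
This defines a map of Green functors $\underline\pi_0\Sph[\xi]\to\A[X]$.

It is surjective. Indeed, when $B=G/K$, the set $E$ is determined by its fiber over $eK$, a finite $K$-set over $X$. An orbit $K/L\to X$ with $eL\mapsto x$ is isomorphic over $X$ to the $K$-orbit of $(x,eL)\in Y$, so every such fiber arises from a $K$-invariant exponent. Thus $T\boxtimes\A[X]$ is a quotient of $T\boxtimes\underline\pi_0\Sph[\xi]=\underline\pi_*(HT[\xi])$, and Theorem \ref{thm:hilbert} applies.
\end{proof}

\section{Applications to Fixed Points}

In this section $R$ is a Noetherian $G$-ring and $M$ is a levelwise finite $R$-module.

\subsection{Localization and Completion}

Let $z\in\pi_d^G(R\otimes S^V)$, with $V$ complex and $d$ even. Let $M[z^{-1}]$ be the colimit of the modules $M\otimes S^{n(V-d)}$ under multiplication by $z$. Since $z$ acts invertibly on it, $R[z^{-1}]$ is an idempotent $R$-algebra, and in particular a $G$-ring.

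\begin{lem}\label{lem:local}
The $G$-ring $R[z^{-1}]$ is Noetherian, its levels are finitely generated $\pi_*^GR$-algebras, and $M[z^{-1}]$ is levelwise finite over it.
\end{lem}

\begin{proof}
The module $\pi_*^HM[z^{-1}]$ is the weight zero part of $(\pi_*^HM[V])[z^{-1}]$, or equivalently the quotient of $\pi_*^HM[V]$ by $z-1$. Apply Theorem \ref{thm:hilbert}.
\end{proof}

Fix $H\le G$, with normalizer $N$ and Weyl group $W=W_H$. As a representation of $N$, the complex regular representation of $G$ splits as $\rho=U\oplus U^\perp$ with $U=\rho^H$. Let $a\in\pi_0^N(R\otimes S^{U^\perp})$ be the class of $S^0\subseteq S^{U^\perp}$.

A subgroup $L\le N$ satisfies $(U^\perp)^L=0$ exactly when $H\le L$. So $a$ restricts to zero on every subgroup not containing $H$, and the $W$-spectrum
\[
\widetilde\Phi^HM=(M[a^{-1}])^H
\]
has underlying spectrum $\Phi^HM$. Lemma \ref{lem:local} for the group $N$ now gives the following.

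\begin{thm}\label{thm:geometric}
The $W$-ring $\widetilde\Phi^HR$ is Noetherian. The ring $\pi_*\Phi^HR$ is finitely generated over $\pi_*^GR$, and $\pi_*\Phi^HM$ is a finite module over it. \qed
\end{thm}

By Theorem \ref{thm:orient}, some faithful complex representation $V$ has an $e$-orientation $u$. Once $u$ is inverted, the standard proof of the completion theorem for complex oriented theories \cite{Greenlees} can be adapted.

\begin{thm}\label{thm:completion}
Let $u$ be an $e$-orientation of a faithful complex representation $V$, and let $J$ be the kernel of $\pi_*^GR[u^{-1}]\to\pi^e_*R$. For all $H\le G$,
\[
\pi_*M^{hH}\cong\big(\pi_*^HM[u^{-1}]\big)^\wedge_J .
\]
In particular, $F(EG_+,R)$ is a Noetherian $G$-ring, and $\pi_*R^{hG}$ has the same image in $\pi_*^eR$ as $\pi_*^GR[u^{-1}]$.
\end{thm}

\begin{proof}
Put $R'=R[u^{-1}]$ and $M'=M[u^{-1}]$. The map $M\to M'$ is an underlying equivalence. For $K\ne e$, choose a $K$-orientation $u_K$ of a multiple $nV$. Then $u_K/u^n$ lies in $J$, and $\Phi^K$ sends it to a unit. Extend these elements to a finite list $c_1,\dots,c_k\in J$ of even degree generating an ideal with the same radical as $J$, and let
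\[
C=R'/c_1\otimes_{R'}\cdots\otimes_{R'}R'/c_k .
\]
Then $\Phi^KC=0$ for $K\ne e$, while the underlying module of $C$ is free and has the underlying ring of $R'$ as a summand. So an $R'$-module is $C$-acyclic exactly when its underlying spectrum is zero.

Bousfield localization at $C$, which is derived $J$-completion, therefore agrees with Borel completion. Derived completion commutes with fixed points. For a module whose homotopy is finite over a Noetherian ring, it induces ordinary completion on homotopy \cite{GM}. By Lemma \ref{lem:local}, this applies to $(M')^H$ and gives the formula. The remaining assertions are standard properties of adic completions of Noetherian rings.
\end{proof}

\subsection{Prime Spectra}

Let $\cR=\pi_*^GR[\rho]$, bigraded by degree and weight. Write $\Proj\cR$ for the space of bihomogeneous primes that do not contain all elements of positive weight, and $\Spec^h$ for the space of homogeneous primes of a graded ring. If $z\in\cR$ has positive weight and even degree, the open set $D(z)\subseteq\Proj\cR$ is $\Spec^h\pi_*^GR[z^{-1}]$.

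A bihomogeneous $r\in\cR$ determines a $W_H$-invariant element $\Phi^H(r)\in\pi_*\Phi^HR$. For $\fp\in\Spec^h\pi_*\Phi^HR$, let $\varphi_H(\fp)$ be the prime spanned by those $r$ with $\Phi^H(r)\in\fp$. It contains no $H$-orientation of a multiple of $\rho$, so it lies in $\Proj\cR$.

\begin{lem}\label{lem:power}
Let $y\in\pi_*\Phi^HR$ be $W_H$-invariant and of even degree. There is a bihomogeneous $r\in\cR$ such that $\Phi^H(r)$ is a positive power of $y$, and $\Phi^K(r)=0$ unless $K$ contains a conjugate of $H$.
\end{lem}

\begin{proof}
We use the notation $N,W,U,a$ introduced before Theorem \ref{thm:geometric}. By Theorem \ref{thm:orient}, some $nU$ has an $H$-orientation $v$ over the group $N$. Its image in $\widetilde\Phi^HR$ is an $e$-orientation of the faithful $W$-representation $nU$. Put $z=a^nv\in\pi_*^N(R\otimes S^{n\rho})$. Then $\Phi^H(z)=1$ and
\[
\pi_*^NR[z^{-1}]=\pi_*^W(\widetilde\Phi^HR)[v^{-1}].
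\]

Let $y$ have degree $2d$. Its $W$-indexed tensor power, followed by multiplication, is a Borel $W$-map $S^{d\CC[W]}\to\Phi^HR$ with underlying class $\prod_{w\in W}wy=y^{|W|}$. By Proposition \ref{prop:borel}, a multiple of $\CC[W]$ is Borel orientable over $R^G$. Hence some power $y^k$ lifts to $\pi_*(\Phi^HR)^{hW}$.

Theorem \ref{thm:completion}, applied to $\widetilde\Phi^HR$, shows that $y^k$ is the image of some $r'/z^j\in\pi_*^NR[z^{-1}]$. Set $r=\Tr_N^G(zr')$. As $zr'$ is divisible by $a$, the term indexed by $g$ in the double coset formula for $\Res^G_Kr$ vanishes unless $gHg^{-1}\le K$. For $K=H$ only the term $g=1$ remains, and $\Phi^H(r)=y^k$.
\end{proof}

\begin{thm}\label{thm:strat}
The maps $\varphi_H$, one for each conjugacy class of subgroups, induce a bijection
\[
\coprod_{(H)}\Spec^h(\pi_*\Phi^HR)/W_H\longrightarrow\Proj\cR .
\]
\end{thm}

\begin{proof}
Suppose $\varphi_H(\fp)=\varphi_K(\fq)$. Lemma \ref{lem:power} with $y=1$ shows that each of $H,K$ contains a conjugate of the other, so we may take $H=K$. The same lemma shows that $\fp$ and $\fq$ contain the same invariants of even degree. Homogeneous primes are determined by their even parts, and primes of a commutative ring with the same contraction to the invariants of a finite group are conjugate. This proves injectivity.

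For surjectivity, take a point of $\Proj\cR$. It lies in some $D(z)$, where it corresponds to a homogeneous prime $\fp$ of $\pi_*^GR'$, with $R'=R[z^{-1}]$. Choose $c_1,\dots,c_k$ of even degree generating an ideal with radical $\fp$. Let $C$ be the tensor product over $R'_\fp$ of the modules $R'_\fp/c_i$. By Lemma \ref{lem:local} and Nakayama's lemma, applied one factor at a time, $\pi_*^GC\ne0$.

Hence $\Phi^HC\ne0$ for some $H$. Its homotopy is a module over $(\pi_*\Phi^HR')_\fp$ on which the $c_i$ act nilpotently. Any homogeneous prime containing its annihilator contracts to $\fp$. Since $\pi_*\Phi^HR'$ is the localization of $\pi_*\Phi^HR$ at $\Phi^H(z)$, the given point is in the image of $\varphi_H$.
\end{proof}

Write $\Spc\Perf(R)$ for the Balmer spectrum of compact $R$-modules. For a rigid tensor triangulated category, Balmer \cite{Balmer} defines a comparison map from its spectrum to $\Spec^h$ of the graded endomorphism ring of the unit. It sends a prime $\mathcal P$ to the ideal spanned by the classes whose cones are not in $\mathcal P$.

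\begin{cor}\label{cor:balmer}
Suppose that the comparison map $\Spc\Perf(\Phi^HR)\to\Spec^h\pi_*\Phi^HR$ is bijective for every $H\le G$. Then $\Spc\Perf(R)$ is homeomorphic to $\Proj\cR$.
\end{cor}

The hypothesis holds, for example, when each $\pi_*\Phi^HR$ is regular and concentrated in even degrees \cite{DS}.

\begin{proof}
A jointly conservative family of coproduct-preserving tensor functors between rigidly-compactly generated categories is jointly surjective on Balmer spectra \cite{BCHS}. So the functors $\Phi^H$ induce a surjection
\[
\coprod_{(H)}\Spc\Perf(\Phi^HR)/W_H\to\Spc\Perf(R).
\]
Let $\kappa$ send $\mathcal P\in\Spc\Perf(R)$ to the span of the bihomogeneous $r\in\cR$ whose cones are not in $\mathcal P$. Under our hypothesis, the composite of the surjection with $\kappa$ is the bijection of Theorem \ref{thm:strat}. Hence $\kappa$ is a bijection onto $\Proj\cR$.

The preimage of $D(z)$ is the open complement of the support of the cone of $z$, namely $\Spc\Perf(R[z^{-1}])$. On it, $\kappa$ is Balmer's comparison map. By Lemma \ref{lem:local}, the graded endomorphisms of each perfect $R[z^{-1}]$-module form a Noetherian module over those of the unit. For a rigid category with this property, a bijective comparison map is a homeomorphism \cite[\S2]{Lau}.
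\end{proof}

\end{document}
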